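\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Precedence Automata and Grammars beyond Acyclic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Floyd automata and operator precedence (Floyd) grammars are known to be equivalent when the equal-in-precedence relation has no cycle. We determine what happens without this hypothesis. Over any matrix, an automaton has an equivalent grammar with a compatible matrix exactly when a width condition holds, and the condition can be tested in polynomial time. If the grammar may use any matrix, its existence is undecidable, even for one-state automata whose matrix has a single cycle, and its size has no recursive bound. The set of matrices for which automata can always be turned into grammars is undecidable as well. It follows that no algorithm tells whether a deterministic context-free language is an operator precedence language.

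\medskip
{\bf Keywords:} Operator precedence languages, Deterministic context-free languages, Pushdown automata, Undecidability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a family of languages is described both by grammars and by automata, one expects to pass from either description to the other by an algorithm. This is the case for regular and for context-free languages, and much of their usefulness depends on it.

Operator precedence grammars, or Floyd grammars (FGs), were designed for deterministic parsing~\cite{Floyd}. A matrix of relations $\lessdot,\doteq,\gtrdot$ between terminals fixes the syntax tree of every sentence. Interest in these grammars grew again when Crespi Reghizzi and Mandrioli~\cite{CM} showed that their languages include the visibly pushdown ones~\cite{AM} and have the same closure properties. Lonati, Mandrioli and Pradella~\cite{LMP} then introduced Floyd automata (FAs) and proved them effectively equivalent to FGs; see also~\cite{LMPP}.

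Their translation from automata to grammars assumes that $\doteq$ has no cycle. The assumption is a real restriction: some languages need a cyclic matrix~\cite{PPLM}, and in general FAs are more expressive than FGs~\cite{CMP}. It was remarked in~\cite{LMP,PPLM} that a bound on right-hand sides, or on consecutive push moves, could take its place. Chiari, Mandrioli and Pradella~\cite{CMP} restored the equivalence for all matrices by enlarging the class of grammars, allowing iteration inside right-hand sides. The languages of FAs over a given matrix have also been characterized by a congruence~\cite{HKMS} and, very recently, by tree automata~\cite{Pra}. These results do not tell which automata have an equivalent grammar in Floyd's original sense. The difficulty is that such a grammar may use a different matrix from the automaton.

In this paper we settle that question. We first replace acyclicity by a condition that is necessary and sufficient when the grammar has to keep the structure given by the automaton, and we show that it can be checked in polynomial time. One would then like to drop the requirement on the structure, and to obtain either a test on automata or a description of all the matrices for which the theorem of~\cite{LMP} holds. Our main result is that neither can be effective, as soon as one cycle of length two is admitted. The proof also shows that it is undecidable whether a deterministic pushdown automaton (DPDA) accepts an operator precedence language, whereas regularity is decidable for DPDAs~\cite{Stearns}. To our knowledge these undecidability results are new.

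Some ingredients come from elsewhere. Lemmas~\ref{lem:finite} and~\ref{lem:grammar} are Myhill--Nerode arguments in the manner of~\cite{McN,HKMS,Pra}, and the sufficiency part of Theorem~\ref{th:width} makes precise the remark recalled above. The device of repeating a simulation with a growing budget, so that errors can only waste the budget, comes from reset nets and lossy counter machines~\cite{DFS,Mayr}. What is new is that two precedence parsers reading the same word can carry out such a simulation, and that breaking a $\doteq$-cycle forces them to start it.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:aut} proves two lemmas on Floyd automata. Section~\ref{sec:main} compares automata with grammars. Section~\ref{sec:det} applies the construction to deterministic languages, and Section~\ref{sec:concl} states what remains open. The longest proof is in the Appendix.

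\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be an alphabet and $\#\notin\Sigma$ a delimiter. Single symbols of $\Sigma\cup\{\#\}$ are denoted by $\alpha,\beta,\gamma$. A \emph{(precedence) matrix} assigns to each ordered pair of symbols at most one of $\lessdot,\doteq,\gtrdot$. Apart from $\#\doteq\#$, the row of $\#$ contains only $\lessdot$ and its column only $\gtrdot$. An entry with no relation is \emph{blank}, and a matrix without blanks is \emph{total}. Two matrices are \emph{compatible} if they agree wherever neither is blank. A \emph{cycle} of a matrix is a simple cycle of $\doteq$ on $\Sigma$.

An \emph{operator grammar} is a context-free grammar with no adjacent nonterminals in any right-hand side (r.h.s.). As usual, the only empty rule allowed is $S\to\varepsilon$, for an axiom $S$ that occurs in no r.h.s. We put $\alpha\doteq\beta$ if $\alpha,\beta$ are consecutive terminals of a r.h.s. We put $\alpha\lessdot\beta$ if $\alpha$ is immediately followed in a r.h.s.\ by a nonterminal that derives a sentential form whose first terminal is $\beta$. The relation $\gtrdot$ is defined symmetrically, and $\#$ is treated as if $\#S\#$ were a r.h.s.

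\begin{definition}
An operator grammar is a \emph{Floyd grammar} if at most one relation holds for each pair of symbols. These relations form \emph{its matrix}.
\end{definition}

A matrix $M$ defines a \emph{parser}, whose stack cells hold occurrences of symbols. We say that the top symbol $\alpha$ \emph{meets} the next input symbol $\beta$. Then:
\begin{itemize}
\item if $\alpha\lessdot\beta$, then $\beta$ is read and \emph{pushed};
\item if $\alpha\doteq\beta$, then $\beta$ is read and \emph{overwrites} $\alpha$;
\item if $\alpha\gtrdot\beta$, then $\beta$ \emph{pops} $\alpha$ and is not yet read.
\end{itemize}
On a blank entry the parser fails. The language $L(M)$ consists of the words $w$ such that, from stack $\#$ and input $w\#$, the two delimiters eventually meet. If $M$ is total, then $L(M)=\Sigma^*$.

\begin{definition}
A \emph{group} is the sequence of letters that occupy one cell, from its push to its pop. The \emph{$M$-width} of $L\subseteq L(M)$ is the supremum of the lengths of the groups in the parses of its words.
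\end{definition}

\begin{definition}
A word $\alpha u\beta$ with $u\in\Sigma^+$ is an \emph{$M$-chain}, with \emph{body} $u$, if from stack $\alpha$ and input $u\beta$ the initial $\alpha$ eventually meets the final $\beta$.
\end{definition}

Equivalently, as in~\cite{LMP}, a chain has the form
\begin{equation}
\label{eq:chain}
\alpha_0u_0\alpha_1u_1\cdots\alpha_ku_k\alpha_{k+1},
\qquad \alpha_0\lessdot\alpha_1\doteq\cdots\doteq\alpha_k\gtrdot\alpha_{k+1},
\end{equation}
where $k\ge1$ and each $u_i$ is empty or the body of a chain $\alpha_iu_i\alpha_{i+1}$. (We do not require the entry $(\alpha_0,\alpha_{k+1})$ to be nonblank.) Chains are local: the moves made on a chain do not depend on what surrounds it. Hence inserting or deleting its body leaves all other moves unchanged. The chains that are factors of $\#w\#$, for $w\in L(M)$, are exactly the factors delimited by two nonadjacent occurrences that meet.

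\section{Floyd automata}
\label{sec:aut}

\begin{definition}
A \emph{Floyd automaton} over $M$ has a finite set $Q$ of states, sets $I,F\subseteq Q$, and functions $\delta_{\rm push}:Q\times\Sigma\to2^Q$ and $\delta_{\rm flush}:Q\times Q\to2^Q$. It runs the $M$-parser and keeps a state in each cell, starting with a state of $I$ in the bottom cell.
\begin{itemize}
\item If $\beta$ is read while the top cell holds $q$, the cell that receives $\beta$ gets a state of $\delta_{\rm push}(q,\beta)$.
\item If a cell holding $q$ is popped, the state $r$ of the cell below is replaced by a state of $\delta_{\rm flush}(q,r)$.
\end{itemize}
A word is accepted if some computation ends with the delimiters meeting and a state of $F$ in the bottom cell.
\end{definition}

This is the model of~\cite{LMP}. There the members of a group are piled up rather than overwritten, but only the topmost is ever consulted. An FA with one state accepts $L(M)$. An FA can also run a finite automaton on its input, by keeping that automaton's state in the top cell and copying it downwards at each pop.

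We use two published results.
\begin{description}
\item[(F1)] If $G$ is an FG with matrix $M$, then $L(G)$ is accepted by an FA over $M$, which can be computed from $G$. The groups in the parse of a sentence are the sequences of terminals of the r.h.s.'s in its derivation. In particular $L(G)$ has finite $M$-width~\cite{Floyd,LMP,LMPP}.
\item[(F2)] FAs can be effectively determinized~\cite{LMP,LMPP}, and equivalence of DPDAs is decidable~\cite{Sen}. Hence equivalence is decidable among FGs, FAs and DPDAs, whatever their matrices.
\end{description}

For a language $L$, write $w\sim_L w'$ if $uwv\in\#L\#\Leftrightarrow uw'v\in\#L\#$ for all $u,v$. Here $w$ and $w'$ may begin or end with $\#$.

A word is \emph{flat} if it is a single symbol, or if it has the form $\alpha_1u_1\alpha_2\cdots u_{k-1}\alpha_k$ with letters $\alpha_1\doteq\cdots\doteq\alpha_k$ of $\Sigma$, where each $u_i$ is empty or the body of a chain between its two neighbours. The \emph{$M$-rank} of a word is the least $r$ such that it can be written $\varphi_1u_1\varphi_2\cdots u_{r-1}\varphi_r$, where each $\varphi_i$ is flat and each $u_i$ is empty or the body of a chain between the two adjacent symbols. A chain has rank at most $2$. Adding a symbol at either end raises the rank by at most $1$.

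\begin{lemma}
\label{lem:finite}
If $L$ is accepted by an FA over $M$, then for every $r$ the words of $M$-rank at most $r$ lie in finitely many classes of $\sim_L$.
\end{lemma}

\begin{proof}
For a chain $\alpha u\beta$, consider the part of a computation that starts when $\alpha$ has just been read and ends when $\alpha$ meets $\beta$. For a flat word, consider the part that starts when its first letter has just been read and ends when its last letter has been read. Such a part consults no cell below the initial top cell, and it ends with that cell on top. Its possible effects are therefore described by the two end symbols and a relation on $Q$, which links the initial and final states of that cell. An empty $u_i$ is given the identity relation.

Let the type of $\varphi_1u_1\cdots\varphi_r$ be the sequence of these descriptions. For bounded $r$ there are finitely many types. If $w,w'$ have the same type, an accepting computation on a word containing $w$ becomes one with $w'$ in place of $w$: replace each of the above parts by a part with the same effect. Hence $w\sim_Lw'$.\qed
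\end{proof}

The next lemma extracts information about a matrix from the language alone.

\begin{lemma}
\label{lem:ruler}
Let $L$ be accepted by an FA over $K$. Let $\alpha\ne\beta$ be letters such that, for $n,m\ge1$, we have $\alpha^n\beta^m\in L$ iff $m=n$.
\begin{enumerate}
\item[(i)] In $K$ we have $\alpha\lessdot\alpha\doteq\beta\gtrdot\beta$.
\item[(ii)] Let $W$ be a nonempty word containing neither $\alpha$ nor $\beta$, and let $c\ge0$. Suppose that, for $n,m\ge1$, we have $\alpha^nW\beta^m\in L$ iff $m=n+c$. Then $\alpha^{k+1}W\beta^{k'+1}$ is a $K$-chain for some $k,k'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\alpha^2\beta^2\in L$, the three entries are nonblank, $\#\lessdot\alpha$ and $\beta\gtrdot\#$. Each of the families
\[
\#\alpha^n,\qquad \beta^n\#,\qquad \#\alpha^n\beta,\qquad \alpha\beta^n\#\qquad(n\ge2)
\]
consists of pairwise inequivalent words. By Lemma~\ref{lem:finite}, none has bounded rank. If $\alpha\doteq\alpha$ then $\alpha^n$ is flat, and if $\alpha\gtrdot\alpha$ then $\#\alpha^n$ is a chain. Hence $\alpha\lessdot\alpha$. Symmetrically, the second family gives $\beta\gtrdot\beta$. Now $\alpha\gtrdot\beta$ would make all words of the third family chains, and $\alpha\lessdot\beta$ would do so for the fourth.

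(ii) Parse $\alpha^nW\beta^{n+c}$ with $n>|W|$. Each letter of $W$ overwrites at most one $\alpha$.

Suppose that some letter of $W$ pops an $\alpha$, and write $W=W_1\gamma W_2$ with $\gamma$ the first such letter. The moves on $W_1$ do not depend on $n$, and $\gamma$ pops all remaining $\alpha$'s. So the pairwise inequivalent words $\#\alpha^nW_1\gamma$, $n>|W|$, are all chains, against Lemma~\ref{lem:finite}.

Suppose next that some $\beta$ meets a letter $\gamma$ of $W=W_1\gamma W_2$ with $\gamma\lessdot\beta$. Then $\gamma W_2\beta^m\#$ is a chain for all large $m$. These words are pairwise inequivalent, which is again impossible.

Thus after $W$ the stack holds $\#\alpha^{n-k}$, with $k\le|W|$, under at most $|W|$ letters of $W$. Each $\beta$ pops or overwrites at least one of these letters, as long as any is left. So some $\beta$ meets the topmost remaining $\alpha$, and these two occurrences delimit the required chain.\qed
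\end{proof}

\section{Floyd automata vs Floyd grammars}
\label{sec:main}

\subsection{From Floyd automata to grammars with a compatible matrix}

\begin{theorem}
\label{th:width}
Let $\mathcal A$ be an FA with $n$ states over an arbitrary matrix $M$. The following are equivalent:
\begin{enumerate}
\item[(i)] $L(\mathcal A)$ is generated by an FG whose matrix is compatible with $M$;
\item[(ii)] $L(\mathcal A)$ has finite $M$-width;
\item[(iii)] $L(\mathcal A)$ has $M$-width at most $n|\Sigma|$.
\end{enumerate}
These conditions are decidable in polynomial time. When they hold, the grammar can be computed.
\end{theorem}

For acyclic $M$ the width is at most $|\Sigma|$, so the theorem contains the translation of~\cite{LMP}. We state the construction of the grammar separately, because later it is applied to a matrix other than that of the automaton.

\begin{lemma}
\label{lem:grammar}
Let $L\subseteq L(N)$ have finite $N$-width. Suppose that the $N$-chains that are factors of words of $\#L\#$ lie in finitely many classes of $\sim_L$. Then $L$ is generated by an FG whose matrix is contained in $N$.
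\end{lemma}

\begin{proof}
For each such chain $\alpha u\beta$, let $[\alpha u\beta]$ be the triple formed by $\alpha$, the class of the chain, and $\beta$. These triples and an axiom $S$ are the nonterminals. Each such chain, written as in~\eqref{eq:chain}, gives the rule
\[
[\alpha_0u_0\cdots u_k\alpha_{k+1}]\to U_0\alpha_1U_1\cdots\alpha_kU_k,
\]
where $U_i=[\alpha_iu_i\alpha_{i+1}]$ if $u_i\ne\varepsilon$, and $U_i$ is omitted otherwise. Add $S\to[\#w\#]$ for nonempty $w\in L$, and $S\to\varepsilon$ if $\varepsilon\in L$. The width bounds $k$, so there are finitely many rules.

By induction, $[\alpha u\beta]$ derives $u$. Conversely, if it derives $v$, then $\alpha v\beta\sim_L\alpha u\beta$. This also follows by induction, replacing the factors $\alpha_iu_i\alpha_{i+1}$ one at a time. So the grammar generates $L$.

If $\gamma$ is the first terminal of a sentential form derived from $[\alpha u\beta]$, it is the first terminal of a rule for a nonterminal with first component $\alpha$. Hence $\alpha\lessdot\gamma$ in $N$. The case of last terminals is symmetric, and consecutive terminals of a rule are related by $\doteq$ in $N$. So all relations of the grammar belong to $N$.\qed
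\end{proof}

\begin{proof}[of Theorem~\ref{th:width}]
Compatible matrices give the same parse to a word accepted by both, so (i) implies (ii) by (F1). Lemmas~\ref{lem:finite} and~\ref{lem:grammar} show that (ii) implies (i). Clearly (iii) implies (ii).

Suppose that an accepting computation has a group longer than $n|\Sigma|$. Two of its members are the same letter and receive the same state when read. The part of the computation between them consults no lower cell, so it can be repeated at will. The width is then infinite. Thus (ii) implies (iii).

To test (iii), add to each cell a counter up to $n|\Sigma|+1$ for the length of its group. This gives a pushdown automaton of polynomial size for the words of $L(\mathcal A)$ having a group longer than $n|\Sigma|$. Its emptiness is decidable in polynomial time.

To compute the grammar, use in Lemma~\ref{lem:grammar} the relations on $Q$ from Lemma~\ref{lem:finite} in place of the classes. The relation of a chain~\eqref{eq:chain} is computable from $\alpha_1,\dots,\alpha_k$ and the relations of its subchains. So all rules with $k\le n|\Sigma|$ can be generated bottom-up. The axiom rewrites to the triples $(\#,R,\#)$ such that $R$ intersects $I\times F$.\qed
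\end{proof}

\begin{example}
The language $\{a^n(bc)^n\}\cup\{b^n(ca)^n\}\cup\{c^n(ab)^n\}$ of~\cite{PPLM} needs a cyclic matrix. It has width $3$ for the natural one, in which $a\doteq b\doteq c\doteq a$, so Theorem~\ref{th:width} applies. On the other hand, $a^+$ has infinite width when $a\doteq a$, and yet it is generated by $S\to Sa\mid a$. Here a grammar exists only because the matrix can be changed.
\end{example}

\subsection{From Floyd automata to arbitrary Floyd grammars}
\label{sec:undec}

By (F2), an equivalent FG can be found whenever there is one, by trying all grammars in turn. The main result says that this search cannot be made to terminate in the remaining cases.

\begin{theorem}
\label{th:main}
\begin{enumerate}
\item[(i)] From a Turing machine $Z$ one can compute a matrix $M$, with a single cycle, of length two, such that:
\begin{itemize}
\item if $Z$ halts on the empty input, every FA over $M$ is equivalent to an FG;
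\item otherwise, the one-state FA accepting $L(M)$ is equivalent to no FG.
\end{itemize}
Hence it is undecidable whether all FAs over a given matrix have equivalent FGs, and whether a given one-state FA has one.
\item[(ii)] There is a fixed total matrix, with a single cycle, over which the set of deterministic FAs having an equivalent FG is $\Sigma^0_1$-complete. For the automata in this set, no computable function of their size bounds the size of a smallest equivalent FG.
\end{enumerate}
\end{theorem}

The idea is as follows. The main words of $L(M)$ contain two copies of a sequence of tiles, the first reversed, and the $M$-parser matches them symbol by symbol. A grammar has to break the cycle of $M$, and this shifts the matching by one position. The shifted matching compares each row of tiles with the next one. The shift grows by one whenever a longer computation of $Z$ has been checked in this way. A grammar can compensate for the shift exactly when it stays bounded.

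\paragraph{Pictures.}
Let $Z$ be deterministic, with a one-way infinite tape, blank symbol $\square$, and a possibly empty input alphabet $\Theta$. We assume that its head moves at every step and never falls off the tape. We use the standard encoding of computations by tiles~\cite{vEB}, drawn with time running horizontally and the tape vertically.

A \emph{tile} describes one tape cell during one step. It records the initial and final contents of the cell, each a tape symbol together with the state if the head is there. For the upper and the lower border it records whether the head crosses it, and if so in which direction and state. There are three kinds of tiles: the head is absent and nothing changes; the head writes and leaves as $Z$ prescribes; the head enters.

A tile may carry the flags \emph{first}, \emph{last}, \emph{top} and \emph{bottom}, but never both first and last. The head does not cross the upper border of a top tile or the lower border of a bottom tile. The initial content of a first tile is a symbol of $\Theta\cup\{\square\}$, with the initial state if the tile is top and with no state otherwise. A \emph{corner} is a tile that is first and top.

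A \emph{row} is a sequence of tiles with equal top and bottom flags, in which the final content of each tile is the initial content of the next. It begins with its only first tile and ends with its only last tile. A \emph{block} is a sequence of rows that begins with its only top row and ends with its only bottom row. It \emph{has input} $\omega\in\Theta^*$ if the initial symbols of its first tiles spell a word of $\omega\square^*$. A \emph{picture of width $m$} is a block whose rows all have length $m$ and in which vertically adjacent tiles agree on their common border. By induction, the $i$-th column of a picture describes the $i$-th step of $Z$. Therefore:
\begin{description}
\item[(P)] For $m\ge2$, there is a picture of width $m$ with input $\omega$ iff $Z$ makes at least $m$ steps on $\omega$.
\end{description}

\paragraph{Tracks.}
Let $\Delta$ consist of two copies of each tile, of \emph{parity} $0$ and $1$, and of a new symbol $t_0$. We regard $t_0$ as a row by itself, of parity $0$, flagged last and bottom only. For $s,t\in\Delta$ with $t\ne t_0$, write $s\to t$ if one of the following holds:
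\begin{itemize}
\item $s$ is not last, $t$ can follow $s$ in a row, and their parities are equal;
\item $s$ is last, $t$ is first, their parities differ, and $t$ is top iff $s$ is bottom.
\end{itemize}
A \emph{track} is a path $t_0\to t_1\to\cdots\to t_l$ with $l\ge0$. It consists of $t_0$ followed by blocks, the final one possibly unfinished, and its rows alternate in parity.

We say that $t\ne t_0$ \emph{fits} $s$ if all of the following hold: their parities differ; $t$ is not a corner; both or neither are last; and either $t$ is top or the upper border of $t$ agrees with the lower border of $s$.

\paragraph{The matrices.}
Let $\Sigma=\{o,z,a,e,f,b\}\cup\{x_t,y_t\mid t\in\Delta\}$, and put $p=x_{t_0}$ and $d=y_{t_0}$. The nonblank entries of $M$ are those of the table
\[
\begin{array}{c|cccccc}
 & a & e & f & b & d & \#\\ \hline
a & \lessdot & \doteq & \doteq & \doteq & & \\
e & & \lessdot & \doteq & \doteq & & \\
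f & & \doteq & \gtrdot & \lessdot & \gtrdot & \gtrdot\\
b & & & & \gtrdot & \gtrdot & \gtrdot\\
p & \lessdot & \lessdot & & \doteq & \doteq & \\
\# & \lessdot & \lessdot & & & & \doteq
\end{array}
\]
together with
\[
\begin{array}{ll}
\#\lessdot o\lessdot o\doteq z\gtrdot z\gtrdot\#; & \\
o\lessdot x_t\doteq z,\quad y_t\gtrdot z & \text{for all } t;\\
x_t\lessdot x_s,\quad y_s\gtrdot y_t & \text{if } s\to t;\\
x_t\doteq y_s & \text{if $t=s$ or $t$ fits $s$;}\\
x_t\gtrdot y_s & \text{if $t$ is a corner and the parities of $s,t$ differ.}
\end{array}
\]
No entry receives two relations, and the only cycle is $e\doteq f\doteq e$.

Let $\overline M$ be obtained from $M$ by filling the blanks with $\lessdot$, except in the column of $\#$, where $\gtrdot$ is used. Let $N$ be obtained from $\overline M$ by changing two entries, to $f\lessdot e$ and $f\gtrdot b$. The matrix $N$ is total and acyclic.

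For $\omega\in\Theta^*$, let $L_\omega$ consist of the words of $L(M)$ that satisfy the following regular condition: if the indices of the letters $x_t$, read from right to left, form a track, then every block of this track that is followed by a further symbol has input $\omega$. If $\Theta=\emptyset$, then $L_\varepsilon=L(M)$.

\begin{example}
\label{ex:switch}
For a track $\tau=t_0\cdots t_l$, put $X(\tau)=x_{t_l}\cdots x_{t_0}$ and $Y(\tau)=y_{t_0}\cdots y_{t_l}$. Let $l\ge1$, and consider the $M$-parser on $oX(\tau)\,\mu\,d$, where $\mu$ is one of
\[
\mu_1=efb,\qquad \nu_1=efebb,\qquad \mu_2=aafebb,\qquad \nu_2=aebb.
\]
After $\mu_1$ or $\mu_2$, the letter $d$ pops what is left of that word and meets $p$. In $\nu_1$ and $\nu_2$ the final $b$ overwrites $p$, so $d$ meets $x_{t_1}$ instead. The $N$-parser does not make this distinction between $\mu_1$ and $\nu_1$, because $f\,eb\,b$ is an $N$-chain.
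\end{example}

Theorem~\ref{th:main} rests on the next two lemmas. The first says that, if $Z$ does not halt, no matrix can avoid the cycle.

\begin{lemma}
\label{lem:nonhalt}
Suppose that $Z$ does not halt on $\omega$. Let $L$ be a language, over an alphabet containing $\Sigma$, that agrees with $L_\omega$ on all words of $\Sigma^*$ with at most one occurrence of the factor $fe$. If $L$ is accepted by an FA over $K$, then $e\doteq f\doteq e$ in $K$.
\end{lemma}

\begin{proof}
The pairs $(o,z)$, $(e,f)$, $(e,b)$ and $(a,f)$ satisfy the hypothesis of Lemma~\ref{lem:ruler}. So in $K$ we have
\[
e\doteq f,\qquad e\doteq b\gtrdot b,\qquad a\lessdot a\doteq f.
\]

By (P) there are pictures $P_2,P_3,\dots$ with input $\omega$, where $P_k$ has width $k$. For $r\ge2$, let $\tau_r$ be the track $t_0P_2\cdots P_r$, written row by row with alternating parities. Let $\tau'_r$ be $\tau_r$ without its final row, which has $r$ symbols. Put $W_r(\mu)=X(\tau_r)\,\mu\,Y(\tau'_r)$. We claim that, for $i=1,2$ and $n,m\ge1$,
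\begin{equation}
\label{eq:offsets}
o^nW_r(\mu_i)z^m\in L\iff m=n+r,\qquad
o^nW_r(\nu_i)z^m\in L\iff m=n.
\end{equation}
These words contain $fe$ at most once and satisfy the regular condition, so it suffices to follow the $M$-parser, starting from Example~\ref{ex:switch}.

After $\mu_i$, each $y_t$ overwrites the corresponding $x_t$. Then $r$ letters of $X(\tau_r)$ and $n$ letters $o$ remain, and each needs one $z$.

After $\nu_i$, the parser starts with $x_{t_1}$ meeting $y_{t_0}$. For each $k$, it pops the corner of $P_k$ without reading. It then matches the other $k-1$ tiles of the top row of $P_k$ with the $k-1$ symbols of the preceding row, and each further row of $P_k$ with the row above. So $X(\tau_r)$ and $Y(\tau'_r)$ are exhausted together. This proves~\eqref{eq:offsets}.

The entry $(f,e)$ of $K$ is nonblank, since $fe$ occurs in a word of $L$. Suppose that it is not $\doteq$. If $f\lessdot e$, then $f\,eb\,b$ is a $K$-chain, and deleting its body turns $\nu_1$ into $\mu_1$. If $f\gtrdot e$, then $a\,af\,e$ is a $K$-chain, and deleting its body turns $\mu_2$ into $\nu_2$. In either case, for some $i$, the words $\mu_i$ and $\nu_i$ differ by the body of a $K$-chain.

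By Lemma~\ref{lem:ruler}(ii), for each $r$ there are $k,k'$ such that $E=o^{k+1}W_r(\mu_i)z^{k'+1}$ is a $K$-chain. By locality, $E'=o^{k+1}W_r(\nu_i)z^{k'+1}$ is one too. By~\eqref{eq:offsets},
\[
o^nEz^m\in L\iff m-n=r+k-k',\qquad o^nE'z^m\in L\iff m-n=k-k'.
\]
So the $\sim_L$-classes of $E$ and $E'$ together determine $r$. But $r$ is arbitrary, whereas by Lemma~\ref{lem:finite} the $K$-chains lie in finitely many classes. This is a contradiction.\qed
\end{proof}

\begin{lemma}
\label{lem:halt}
If $Z$ halts on $\omega$, then every $L\subseteq L_\omega$ accepted by an FA over $M$ is generated by an FG whose matrix is contained in $N$.
\end{lemma}

Lemma~\ref{lem:halt} is proved in the Appendix.

\begin{proof}[of Theorem~\ref{th:main}]
We first show that $L_\omega$ is generated by an FG iff $Z$ halts on $\omega$. If $Z$ halts, this is Lemma~\ref{lem:halt}. Suppose that $Z$ does not halt and that an FG with matrix $K$ generates $L_\omega$. By (F1) and Lemma~\ref{lem:nonhalt}, $e\doteq f\doteq e$ in $K$. The words $(ef)^n\in L_\omega$ then make the $K$-width infinite, against (F1).

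For (i), take $\Theta=\emptyset$. Then $L_\varepsilon=L(M)$, and Lemma~\ref{lem:halt} covers every FA over $M$.

For (ii), fix a machine $Z$ whose halting set is $\Sigma^0_1$-complete. From $\omega$ we compute a deterministic FA over $\overline M$ that accepts $L_\omega$. It checks the regular condition and rejects the words whose parse uses a blank of $M$. For the latter task, each state records the letter of its cell, and the automaton refuses to read on a blank entry. Each state also records whether, since the last letter was read, a letter with a blank in the column of $\#$ has been popped; such states are not final. This proves $\Sigma^0_1$-hardness. Membership in $\Sigma^0_1$ follows from (F2).

The last claim follows by Hartmanis's argument~\cite{Hart}. A computable bound would leave finitely many grammars to compare with the automaton, and (F2) would then decide the problem.\qed
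\end{proof}

\section{Deterministic languages}
\label{sec:det}

The construction also settles the membership problem for operator precedence languages among the deterministic ones. It does not matter whether the former are defined by grammars or by automata.

\begin{theorem}
\label{th:det}
The following problems are $\Sigma^0_1$-complete.
\begin{enumerate}
\item[(i)] Given a DPDA, is it equivalent to some FG?
\item[(ii)] Given a DPDA, is it equivalent to some FA, over any matrix?
\item[(iii)] For a suitable fixed acyclic matrix $N$: given an FG, is it equivalent to an FG whose matrix is contained in $N$?
\end{enumerate}
\end{theorem}

\begin{proof}
Membership in $\Sigma^0_1$ follows from (F2). For hardness, take $Z$ as in the proof of Theorem~\ref{th:main}(ii).

With new letters $c,g$, let $L'=L_\omega\cup\{c(ef)^ng^n\mid n\ge1\}$. A DPDA for $L'$ can be computed from $\omega$. If $Z$ halts on $\omega$, add the rules $S\to cT$ and $T\to efTg\mid efg$ to the grammar for $L_\omega$ given by Lemma~\ref{lem:halt}. Their only relations between letters of $\Sigma$ are $e\doteq f$ and $f\lessdot e$, which belong to $N$. So $L'$ has an FG, and hence an FA.

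If $Z$ does not halt on $\omega$, the matrix of any FA for $L'$ has $e\doteq f\doteq e$, by Lemma~\ref{lem:nonhalt}. The pairwise inequivalent words $\#c(ef)^n$ then have rank at most $3$, against Lemma~\ref{lem:finite}. So $L'$ has no FA, and hence no FG. This proves (i) and (ii).

For (iii), let $L''$ consist of the words of $L_\omega$ with at most one factor $fe$. It is accepted by an FA over $M$. Since $e$ pops nothing, $f$ meets $e$ only when they are adjacent. Thus a group uses $f\doteq e$ at most once, and $L''$ has finite $M$-width. By Theorem~\ref{th:width} we can compute an FG for $L''$. By Lemmas~\ref{lem:nonhalt} and~\ref{lem:halt} and (F1), $L''$ has an FG with matrix contained in $N$ iff $Z$ halts on $\omega$.\qed
\end{proof}

\section{Conclusions and further research}
\label{sec:concl}

Acyclicity is not needed for translating Floyd automata into Floyd grammars. If the structure of the sentences must be preserved, finite width is the exact requirement, and it is easy to test. If only the language must be preserved, there is no effective criterion, either on automata or on matrices, and a single cycle is enough for this.

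Two questions are left open. The matrices of Theorem~\ref{th:main}(i) have blank entries, and we do not know whether one can decide, for a \emph{total} matrix, if all the automata over it have equivalent grammars. Moreover, the reduction uses the fact that one letter may push, overwrite or pop, depending on the symbol it meets. It therefore does not tell whether one can decide if a DPDA accepts a visibly pushdown language.

\section*{Appendix: proof of Lemma~\ref{lem:halt}}

Suppose that $Z$ makes at most $h\ge1$ steps on $\omega$. We show that every $N$-chain that is a factor of a word of $\#L_\omega\#$ has $M$-rank at most $h+3$. By Lemma~\ref{lem:finite}, these chains then lie in finitely many classes of $\sim_L$. Since $N$ is total and acyclic, Lemma~\ref{lem:grammar} gives the grammar.

\paragraph{Notation.}
Fix $w\in L_\omega$. An \emph{$N$-pair} consists of two occurrences in $\#w\#$ that meet in the $N$-parse, and \emph{$M$-pairs} are defined likewise. The \emph{rank} of a pair is the $M$-rank of the factor it delimits, ends included. Every $M$-pair has rank at most $2$, and this includes all adjacent pairs. We have to bound the rank of the $N$-pairs.

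\paragraph{Remarks.}
\begin{enumerate}
\item[i)] The matrices $M$ and $N$ agree on all nonblank entries of $M$, except $(f,e)$ and $(f,b)$. If $w$ contains no $f$, the two parses coincide. So assume that $w$ contains an $f$.

\item[ii)] Order the letters as follows: $o$; the $x_t$; $a$; $e$ and $f$; $b$; the $y_t$; $z$. No nonblank entry of $M$ between letters goes backwards in this order. So the letters $a,e,f,b$ of $w$ form one factor $\mu\in a^*\{e,f\}^*b^*$. By the table, $\mu$ is preceded by $p$ or $\#$, and followed by $d$ or $\#$.

If $\mu$ is preceded by $\#$, it is not followed by $d$, since $d$ would end up meeting $a$, $e$ or $\#$. If it is preceded by $p$, then $w$ begins with $o$. Only $z$ can remove an $o$ from the stack, so $\mu$ is not followed by $\#$. Hence either $w=\mu$, or $w=o^nX(\tau)\,\mu\,Y(\tau')z^m$ for some tracks $\tau,\tau'$ and $n,m\ge1$. In both cases we write
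\[
\#w\#=\cdots\xi_2\xi_1\xi_0\;\mu\;\eta_0\eta_1\eta_2\cdots,
\]
where $(\xi_0,\eta_0)$ is $(\#,\#)$ or $(p,d)$.

\item[iii)] The letter $e$ pops nothing, so $f$ meets $e$ only when they are adjacent. In the $M$-parse only $b$ can be pushed onto $f$. So $f$ can meet $b$ there only if $\mu$ contains the factor $fb$.
\end{enumerate}

\paragraph{Step 1: the factor $\mu$.}
Call an occurrence of $f$ \emph{inner} if it is followed by $e$. Follow the two parsers from the beginning of $\mu$, until either $b$ is about to meet an adjacent $f$, or $\eta_0$ has popped all the letters of $\mu$. After each letter is read, the following invariant holds: the $N$-stack is obtained from the $M$-stack by inserting, directly under each cell, the inner $f$'s that have been overwritten in that cell.

Indeed, when $e$ follows $f$, the $M$-parser overwrites $f$, whereas the $N$-parser pushes $e$ onto it. The only symbols that pop a cell in this phase are $f$, $b$ and $\eta_0$, and in $N$ each of them pops $f$. So they remove the inserted $f$'s right after the cell above them. All other moves are the same in both parsers.

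Hence an $N$-pair of this phase is either an $M$-pair, or consists of an inner $f$ and the symbol $\beta$ that pops its group in the $M$-parse. In the latter case the factor consists of a flat word, running from that $f$ to the last member of the group, then possibly the body of an $M$-chain, then $\beta$. Its rank is at most $2$.

Suppose that $\mu$ does not contain $fb$. The entries $(a,\eta_0)$ and $(e,\eta_0)$ of $M$ are blank, so $\eta_0$ pops all cells holding letters of $\mu$. The two stacks are then equal, and the parses coincide from there on.

We are left with $\mu=\mu_0b^k$, where $k\ge1$ and $\mu_0$ ends with $f$. The $M$-parser pushes the $b$'s onto this $f$ one at a time, each popping the previous one. Then $\eta_0$ pops the final $b$ and the $f$. By remark~iii), the cell under that $f$ holds $a$, $e$ or $\xi_0$, and the first two would make the parser fail. So it holds $\xi_0$. Consequently $\xi_0\mu_0$ has rank at most $2$, and $\xi_0\mu\eta_0$ is an $M$-chain.

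In the $N$-parse, the first $b$ meets the final $f$ of $\mu_0$, then the inner $f$'s of its group, and then $\xi_0$. These pairs have rank at most $3$. If $\xi_0=\#$, each later $b$, and also $\eta_0$, pops the previous $b$ and meets $\#$. If $\xi_0=p$, the first $b$ overwrites $p$. Each later $b$, and also $\eta_0$, then pops the previous $b$ and meets $\xi_1$; note that $\xi_1\lessdot b$ in $N$, because $\xi_1\neq p$. Since $fb^j\beta$ is an $M$-chain for $j\ge1$ and $\beta\in\{b,\eta_0\}$, all these pairs have rank at most $4\le h+3$.

This completes the case $w=\mu$. In the remaining case, $d=\eta_0$ meets $\xi_0$ in the $M$-parse and $\xi_1$ in the $N$-parse.

\paragraph{Step 2: the rest of the $M$-parse.}
We claim that $\xi_j$ meets $\eta_j$, with $\xi_j\doteq\eta_j$, for all $j$ up to the final pair of delimiters, and that $\eta_j=y_s$ implies $\xi_j=x_s$. This holds for $j=0$.

If it holds for $j$, then $\eta_j$ overwrites $\xi_j$, and $\eta_{j+1}$ pops $\eta_j$ and meets $\xi_{j+1}$. If $\eta_{j+1}$ is $z$ or $\#$, the only nonblank possibility is $\doteq$. If $\eta_{j+1}=y_{s'}$, then $\eta_j=y_s$ and $\xi_j=x_s$ with $s\to s'$. Moreover $\xi_{j+1}=x_t$ with $s\to t$, because $(o,y_{s'})$ is blank. All successors of $s$ have the same parity, so the entry $(x_t,y_{s'})$ is nonblank only if $t=s'$.

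This proves the claim. In particular $\tau'$ is a prefix of $\tau=t_0t_1\cdots$.

\paragraph{Step 3: the rest of the $N$-parse.}
Each $\eta_j$ that has been read is popped by $\eta_{j+1}$. So the remaining nonadjacent $N$-pairs have the form $(\xi_i,\eta_j)$, starting from $(i,j)=(1,0)$. From $(i,j)$ the parser goes to
\[
\begin{array}{lll}
(i+1,j+1) & \text{if }\xi_i\doteq\eta_j & \text{(a \emph{match}),}\\
(i+1,j) & \text{if }\xi_i\gtrdot\eta_j & \text{(a \emph{gain}),}\\
(i,j+1) & \text{if }\xi_i\lessdot\eta_j & \text{(a \emph{loss}).}
\end{array}
\]
Since $\xi_j\doteq\eta_j$, no loss occurs when $i=j$, so $i\ge j$ throughout. The factor delimited by $\xi_i$ and $\eta_j$ consists of $i-j$ symbols followed by the $M$-chain from $\xi_j$ to $\eta_j$. Its rank is at most $i-j+2$. It remains to prove that $i-j\le h+1$.

If $\eta_j=\#$, then $i=j$ and the parse is over. Otherwise a gain requires $\xi_i=x_{t_i}$ and $\eta_j=y_{t_j}$, where $t_i$ is a corner and the parities of $t_i,t_j$ differ. So $i-j$ never increases once $\xi_i$ has left $X(\tau)$ or $\eta_j$ has left $Y(\tau')$. We may therefore regard $i$ and $j$ as positions in $\tau$.

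Let $\rho\ge0$ be the number of the row of $t_i$ minus the number of the row of $t_j$. Initially $\rho=1$. A corner is never last, so $i$ can leave a row only by a match. Such a match requires $t_j$ to be last too, so $j$ leaves its row at the same time. Hence $\rho$ never increases. Once $\rho=0$, the parities agree and there are no more gains.

While $\rho=1$, let $D_k$ be the value of $i-j$ when $i$ arrives at the corner of the $k$-th block. At that moment $j$ is at the beginning of the preceding row, so $D_k$ is the length of that row. In particular $D_1=1$. The next move is a gain, and it is the only gain while $i$ is in this block. So $i-j\le D_k+1$ throughout the block. If the next corner is reached with $\rho=1$, then $D_{k+1}\le D_k+1$.

Suppose that $D_{k+1}=D_k+1$. Then there was no loss in the $k$-th block, and every move after the gain was a match in which $t_i$ fits $t_j$. Thus the top row of the block has length $D_k+1$. Every later row has the length of the row above it, and agrees with it on the borders. So the block is a picture of width $D_{k+1}$. It is followed by a further symbol and $w\in L_\omega$, so it has input $\omega$. By (P), $D_{k+1}\le h$.

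In all cases $D_{k+1}\le\max(D_k,h)$. Hence $D_k\le h$ for every $k$, and $i-j\le h+1$.\qed

\end{document}
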